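\documentclass{amsart}

\usepackage{amssymb,mathrsfs,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\newcommand{\arxiv}[1]{arXiv:\href{http://arxiv.org/abs/#1}{#1}}
\newcommand{\hyp}[2]{{}_{3}F_{2}\!\left(\left.\begin{matrix} #1 \\ #2 \end{matrix}\,\right| 1 \right)}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\allowdisplaybreaks[4]

\begin{document}

\title[Block-schematic Steiner systems]{Block-schematic Steiner systems, Hahn polynomials, and Runge's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Steiner system $S(t,k,v)$ is block-schematic if its blocks form an association scheme when pairs of blocks are classified by the size of their intersection.
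Every $S(2,k,v)$ has this property, as do the Miquelian inversive planes of even order and the Witt designs.
For $t\geqslant 3$, the work of Cameron, Atsumi, and Yoshizawa shows that there are finitely many non-trivial examples once $k$ or $k-t$ is fixed.
We prove that there are only finitely many non-trivial block-schematic Steiner systems with $t\geqslant 6$, where $t,k$, and $v$ are all allowed to vary.
In particular, $t$ is bounded by an absolute constant.
The poles of the Hahn polynomials give divisibility conditions on the parameters.
By Runge's method, an infinite family of solutions would produce an algebraic curve, and we show that no such curve exists.
The cases $t=4,5$ remain open.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the question of when the blocks of a Steiner system carry an association scheme.
Bose \cite{Bose1963PJM} showed that the block graph of an $S(2,k,v)$ is strongly regular or complete.
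In general, an $S(t,k,v)$ is called \emph{block-schematic} if the partition of the pairs of blocks according to the size of their intersection is an association scheme.
For $t=3$, the Miquelian inversive planes of even order form an infinite family of examples (cf.~\cite{Cameron1975GD}).
For $t=4,5$ we have the Witt designs $S(4,5,11)$, $S(5,6,12)$, $S(4,7,23)$, and $S(5,8,24)$.
Non-trivial Steiner systems exist for all $t$ by the theorem of Keevash \cite{Keevash2014pre}, but no block-schematic one is known with $t\geqslant 6$.

The problem of determining the block-schematic Steiner systems goes back to Cameron \cite{Cameron1975GD}, who bounded $v$ in terms of $k$ when $t=3$.
Atsumi \cite{Atsumi1979JCTA} extended this to all $t\geqslant 3$, with a bound exponential in $k$.
Yoshizawa classified the block-schematic systems $S(t,t+1,v)$ in \cite{Yoshizawa1980JMSJ}, and proved in \cite{Yoshizawa1981OJM} that there are only finitely many non-trivial block-schematic $t$-$(v,k,\lambda)$ designs with $t\geqslant 3$ for given values of $k-t$ and $\lambda$.
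These results do not restrict the growth of $k-t$.
To our knowledge, it has remained open whether $t$ is bounded, and whether the number of examples is finite for even one value of $t$.

There is a well-known model for statements of this kind.
Delsarte \cite{Delsarte1973PRRS} showed that a $t$-design with $s$ block intersection sizes is block-schematic if $t\geqslant 2s-2$.
In the tight case $t=2s$ the intersection sizes are the zeros of a Hahn polynomial, and Bannai \cite{Bannai1977QJMO} deduced that there are finitely many non-trivial tight $2s$-designs for each $s\geqslant 5$.
A Steiner system, however, normally has $s=t$.
Its intersection sizes $0,1,\dots,t-1$ carry no arithmetic information, and the design equations do not determine the eigenvalues of the scheme.
We use instead the fact that they do determine the traces of the adjacency matrices on certain invariant subspaces.

Our main result is Theorem \ref{main theorem}, which states that there are only finitely many non-trivial block-schematic Steiner systems with $t\geqslant 6$.
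This is a bound on the total number over all $t$, so there are none when $t$ is large.
For each fixed $t\geqslant 6$, finiteness holds under the weaker hypothesis that the block intersection matrices commute.
Two limitations should be stated: we give no explicit bound on the possible exceptions, and we do not decide the cases $t=4,5$.
For $t\leqslant 3$ the statement is false by the examples above.

The proof starts from two necessary conditions.
Theorem \ref{polynomial bound} gives the polynomial bound $v-k\leqslant 32(k-t+1)^5$ for all $t\geqslant 3$, by a counting argument in the spirit of \cite{Atsumi1979JCTA,Cameron1975GD,Yoshizawa1981OJM}.
Theorem \ref{divisibility theorem} says that each of the numbers $v-k-\mu$ with $1\leqslant\mu<\lfloor t/2\rfloor$ divides an explicit product of linear forms in $k$.
We then apply the method of Runge \cite{Runge1887JRAM}, in the forms developed by Bombieri \cite{Bombieri1983AJM} for curves and by Levin \cite{Levin2008JTNB} in higher dimensions.
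That divisibility between values of polynomials describes integral points on a blown-up plane is the point of view of Corvaja and Zannier \cite{CZ2010AM}.
In design theory, an auxiliary integer-valued function was used by Xiang \cite{Xiang2018JAC} to rule out tight $8$-designs.

Section \ref{sec: preliminaries} contains definitions and standard facts, and Section \ref{sec: conditions} establishes the two necessary conditions.
In Section \ref{sec: Runge} we pass from an infinite sequence of parameters to an algebraic curve.
The main theorem is proved in Section \ref{sec: finiteness}, apart from an elementary proposition on the intersection multiplicities of this curve with horizontal and vertical lines, which occupies the appendix.

\section{Steiner systems and association schemes}\label{sec: preliminaries}

We use both rising and falling factorials:
\begin{equation*}
	(\xi)_i=\xi(\xi+1)\cdots(\xi+i-1), \qquad [\xi]_i=\xi(\xi-1)\cdots(\xi-i+1).
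\end{equation*}

A \emph{Steiner system} $S(t,k,v)$ consists of a set $\Omega$ of $v$ \emph{points} and a family $\mathscr{B}$ of $k$-subsets of $\Omega$, the \emph{blocks}, such that every $t$-subset of $\Omega$ lies in exactly one block.
It is \emph{non-trivial} if $t<k<v$.
For $0\leqslant i\leqslant k$, let $A_i$ be the matrix indexed by $\mathscr{B}$ whose $(B,C)$-entry is $1$ if $|B\cap C|=i$, and $0$ otherwise.
Thus $A_k$ is the identity matrix, and $A_i=O$ for $t\leqslant i<k$.

\begin{defn}
The system is \emph{block-schematic} if, for all $h,i,j$, the number
\begin{equation*}
	\bigl|\{B\in\mathscr{B}:|B\cap C|=h,\ |B\cap C'|=j\}\bigr|
\end{equation*}
is the same for all blocks $C,C'$ with $|C\cap C'|=i$.
\end{defn}

Equivalently, the non-zero $A_i$ are the adjacency matrices of a symmetric association scheme; cf.~\cite{BI1984B}.
They then span an algebra of symmetric matrices, and therefore commute.

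\begin{assump}\label{Steiner}
In this section and the next, $(\Omega,\mathscr{B})$ is a non-trivial $S(t,k,v)$ with $t\geqslant 3$.
We put
\begin{equation*}
	\kappa=k-t+1\geqslant 2, \qquad u=v-k, \qquad e=\lfloor t/2\rfloor.
\end{equation*}
\end{assump}

For $0\leqslant i\leqslant t$, the number of blocks containing a given $i$-subset is
\begin{equation}\label{lambda}
	\lambda_i=|\mathscr{B}|\frac{[k]_i}{[v]_i}=\frac{[v-i]_{t-i}}{[k-i]_{t-i}}.
\end{equation}

\begin{lem}[{cf.~\cite[Chapter 19]{LW2001B}}]\label{basic}
Under Assumption \ref{Steiner}, we have:
\begin{enumerate}[(i)]
\item $(\kappa)_j$ divides $[u]_j$ for $1\leqslant j\leqslant t$;
\item $u\geqslant\kappa^2$;
\item $u\geqslant k>t$.
\end{enumerate}
\end{lem}

\begin{proof}
The number of blocks which contain $t-j$ given points and avoid $j$ further given points is $\binom{v-t}{k-t+j}/\binom{v-t}{k-t}=[u]_j/(\kappa)_j$, which gives (i).
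Part (ii) is Fisher's inequality for a derived system $S(2,\kappa+1,u+\kappa+1)$.
Tits' inequality $v\geqslant(t+1)\kappa$ can be written as $u-k\geqslant(t-1)(\kappa-2)$, which gives (iii).
\end{proof}

The spherical functions of the Johnson scheme $J(v,k)$ are the \emph{Hahn polynomials}
\begin{equation}\label{Hahn}
	Q_j(\xi)=\hyp{-\xi,\,-j,\,j-v-1}{-k,\,-u}=\sum_{i=0}^j\frac{(-\xi)_i(-j)_i(j-v-1)_i}{(-k)_i(-u)_i\,i!}
\end{equation}
for $0\leqslant j\leqslant k$, and its multiplicities are $\rho_j=\binom{v}{j}-\binom{v}{j-1}$.

\begin{prop}[{Delsarte \cite[Section 5.3]{Delsarte1973PRRS}, \cite{Delsarte1978SIAM}}]\label{idempotent}
Under Assumption \ref{Steiner}, the matrix
\begin{equation*}
	E_j=\frac{\rho_j}{|\mathscr{B}|}\sum_{i=0}^kQ_j(k-i)A_i
\end{equation*}
satisfies $E_j^2=E_j$ for $0\leqslant j\leqslant e$.
\end{prop}

Indeed, $\rho_jQ_j(k-|B\cap C|)$ is the reproducing kernel of the harmonic functions of degree $j$ on the $k$-subsets of $\Omega$, and the product of two such functions has the same average over $\mathscr{B}$ as over all $k$-subsets when $2j\leqslant t$.

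\section{Two necessary conditions}\label{sec: conditions}

We first compare $u$ with $\kappa$.
It will matter that the bound does not involve $t$.

\begin{thm}\label{polynomial bound}
Under Assumption \ref{Steiner}, if $(\Omega,\mathscr{B})$ is block-schematic then
\begin{equation*}
	t<u\leqslant 32\kappa^5.
\end{equation*}
\end{thm}

\begin{proof}
The first inequality is in Lemma \ref{basic}.
Put $y=u/\kappa$, so that $\lambda_{t-1}=y+1$.
We may assume that $y\geqslant 4\kappa$.
Let
\begin{equation*}
	s=\min\{t-1,\kappa\}\geqslant 2, \qquad i=t-1-s, \qquad k'=k-i=\kappa+s\leqslant 2\kappa.
\end{equation*}
Then $i=\max\{0,2(t-1)-k\}$ is the least possible size of the intersection of two $(t-1)$-subsets of a block.
Let $\mathscr{T}$ be the set of triples $(B,C,C')$ of blocks with
\begin{equation*}
	|B\cap C|=|B\cap C'|=t-1, \qquad |C\cap C'|=i.
\end{equation*}
For such a triple, $B\cap C$ and $B\cap C'$ have exactly $i$ common points.
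Choosing these two subsets of $B$ first, we get
\begin{equation}\label{upper count}
	|\mathscr{T}|\leqslant|\mathscr{B}|\binom{k}{i}\binom{k'}{s}^{2}y^2.
\end{equation}

The set $\mathscr{T}$ is non-empty.
To see this, take $(t-1)$-subsets $T,T'$ of a block $B$ with $|T\cap T'|=i$, and a block $C\ne B$ containing $T$.
The $y$ blocks other than $B$ which contain $T'$ are pairwise disjoint outside $B$.
Since $y>\kappa=|C\backslash B|$, one of them, say $C'$, misses $C\backslash B$, and then $(B,C,C')\in\mathscr{T}$.
As the system is block-schematic, \emph{every} pair $(C,C')$ with $|C\cap C'|=i$ now extends to an element of $\mathscr{T}$.

We estimate the number of these pairs.
Fix a block $C$ and an $i$-subset $I$ of $C$.
For each $s$-subset $S$ of $\Omega\backslash C$, there are $y+1$ blocks containing $I\cup S$, and at most $k'\leqslant y/2$ of them meet $C\backslash I$.
A block $C'$ with $C\cap C'=I$ contains $\binom{k'}{s}$ such sets $S$.
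Hence
\begin{equation}\label{lower count}
	|\mathscr{T}|\geqslant|\mathscr{B}|\binom{k}{i}\cdot\frac{y}{2}\binom{u}{s}\binom{k'}{s}^{-1}.
\end{equation}
We have $\binom{u}{s}/\binom{k'}{s}\geqslant(u/k')^s\geqslant(y/2)^s$ and $\binom{k'}{s}\leqslant(2\kappa)^s/2$.
So \eqref{upper count} and \eqref{lower count} give $(y/2)^{s-1}\leqslant(2\kappa)^{2s}$.
Since $s\geqslant 2$, we conclude that $y\leqslant 32\kappa^4$.
\end{proof}

The second condition comes from the factor $[u]_j$ in the denominator of the leading coefficient of $Q_j$.
For $1\leqslant\mu<e$, define
\begin{equation}\label{Psi}
	\Psi_{\mu}(X)=(X-1)(X+t-2-\mu)\prod_{c=\mu}^{t-1+\mu}(X+c)\in\mathbb{Z}[X].
\end{equation}
This polynomial depends only on $t$ and $\mu$, and has degree $t+2$.
Since $t-2-\mu\geqslant\mu$, it has a double zero at $-(t-2-\mu)$.
Its other zeros are simple.

\begin{thm}\label{divisibility theorem}
Under Assumption \ref{Steiner}, suppose that the matrices $A_i$ commute.
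Then the following hold:
\begin{enumerate}[(i)]
\item $j!\,[u-1]_{j-1}$ divides $[v]_{2j}[k-j]_{t+1-j}$ for $2\leqslant j\leqslant e$.
\item $u-\mu$ divides $\mu!\,\Psi_{\mu}(\kappa)$ for $1\leqslant\mu<e$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Put $s=t+1-j>j$ and $M=\sum_i[i]_sA_i$.
The integer matrix $M$ commutes with the idempotent $E_j$.
So $\tr(ME_j)$ is a sum of eigenvalues of $M$, and is an algebraic integer.
It is also rational, and thus
\begin{equation}\label{trace is integer}
	\tr(ME_j)=\frac{\rho_j}{|\mathscr{B}|}\sum_{B,C\in\mathscr{B}}\varphi(|B\cap C|)\in\mathbb{Z}, \quad \text{where} \ \ \varphi(\xi)=[\xi]_sQ_j(k-\xi).
\end{equation}
By \eqref{Hahn}, $\varphi$ has degree $t+1$ and leading coefficient $[v+1-j]_j/([k]_j[u]_j)$.

Fix a block $B$, and let $S$ be a uniformly random $k$-subset of $\Omega$.
Then $[|B\cap S|]_i$ has expectation $[k]_i^2/[v]_i$.
On the other hand, $\sum_{C\in\mathscr{B}}[|B\cap C|]_i$ equals $[k]_i\lambda_i$ for $i\leqslant t$, and equals $[k]_{t+1}$ for $i=t+1$.
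It follows from \eqref{lambda} that
\begin{equation*}
	\sum_{C\in\mathscr{B}}[|B\cap C|]_i-|\mathscr{B}|\,\mathbb{E}\,[|B\cap S|]_i=\begin{cases} 0 & \text{if} \ i\leqslant t, \\ [k]_{t+1}\,u/(v-t) & \text{if} \ i=t+1. \end{cases}
\end{equation*}
Consequently,
\begin{equation}\label{two terms}
	\sum_{C\in\mathscr{B}}\varphi(|B\cap C|)=|\mathscr{B}|\,\mathbb{E}\,\varphi(|B\cap S|)+\frac{[v+1-j]_j[k-j]_{t+1-j}}{(v-t)[u-1]_{j-1}}.
\end{equation}

To evaluate the expectation, fix an $s$-subset $I$ of $B$.
Conditionally on $I\subset S$, the variable $\xi=k-|B\cap S|$ is hypergeometric, and $(-\xi)_i$ has mean $(s-k)_i(-u)_i/(s-v)_i$.
By the Pfaff--Saalsch\"{u}tz formula \cite[Theorem 2.2.6]{AAR1999B}, the conditional mean of $Q_j(\xi)$ is
\begin{equation*}
	\hyp{-j,\,j-v-1,\,s-k}{-k,\,s-v}=\frac{[s]_j[u]_j}{[k]_j[v-s]_j}.
\end{equation*}
We sum over $I$, and use $\lambda_s=[v-s]_{j-1}/(\kappa)_{j-1}$ and $v-s-j+1=v-t$.
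This gives
\begin{equation*}
	|\mathscr{B}|\,\mathbb{E}\,\varphi(|B\cap S|)=[k]_s\lambda_s\frac{[s]_j[u]_j}{[k]_j[v-s]_j}=\frac{1}{v-t}\cdot\frac{[k]_s}{[k]_j}\cdot[s]_j\cdot\frac{[u]_j}{(\kappa)_{j-1}}.
\end{equation*}
By Lemma \ref{basic}\,(i), this becomes an integer after multiplication by $v-t$.
The right-hand side of \eqref{two terms} does not depend on $B$, so \eqref{trace is integer} now shows that
\begin{equation*}
	\frac{\rho_j[v+1-j]_j[k-j]_{t+1-j}}{[u-1]_{j-1}}\in\mathbb{Z}.
\end{equation*}
Since $\rho_j[v+1-j]_j=[v]_{2j}/j!$, this proves (i).

(ii) Apply (i) with $j=\mu+1$.
As $v\equiv k+\mu\pmod{u-\mu}$, we find that $u-\mu$ divides
\begin{equation*}
	[k+\mu]_{2\mu+2}[k-\mu-1]_{t-\mu}=(\kappa+t-2-\mu)\prod_{c=-1}^{t-1+\mu}(\kappa+c)=(\kappa)_{\mu}\Psi_{\mu}(\kappa).
\end{equation*}
By Lemma \ref{basic}\,(i), $(\kappa)_{\mu}$ divides $[u]_{\mu}$, which is congruent to $\mu!$ modulo $u-\mu$.
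Thus $\gcd(u-\mu,(\kappa)_{\mu})$ divides $\mu!$, and (ii) follows.
\end{proof}

\begin{exam}
Let $t=5$ and $j=2$.
For the Witt design $S(5,8,24)$, part (i) says that $30$ divides $[24]_4[6]_4$, which is true.
For an $S(5,6,24)$ it would require $17$ to divide $[24]_4[4]_4$, so no such system is block-schematic.
\end{exam}

\section{Integral points and Runge's method}\label{sec: Runge}

This section is about integers only.
Given a sequence $(\kappa_n,u_n)$ of pairs of positive integers, we call $g\in\mathbb{Q}(X,Z)$ \emph{quasi-integral} if there is a positive integer $N$ such that $Ng(\kappa_n,u_n)$ is defined and integral for all large $n$.
The quasi-integral functions form a ring containing $\mathbb{Q}[X,Z]$.
Lemma \ref{basic}\,(i) and Theorem \ref{divisibility theorem}\,(ii) lead us to the functions
\begin{equation*}
	g_c=\frac{[Z]_{c+1}}{X+c} \quad (c\geqslant 0), \qquad h_{\mu}=\frac{\Psi_{\mu}(X)}{Z-\mu} \quad (1\leqslant\mu<e).
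\end{equation*}

\begin{assump}\label{sequence}
Throughout this section, $(\kappa_n,u_n)$ is an infinite sequence of pairs of positive integers with $1<\kappa_1<\kappa_2<\cdots$ and $u_n\geqslant\kappa_n^2$, for which the limit
\begin{equation*}
	\gamma=\lim_{n\rightarrow\infty}\frac{\log u_n}{\log\kappa_n}\in[2,\infty)
\end{equation*}
exists.
We assume one of the following:
\begin{enumerate}[(A)]
\item $g_c$ is quasi-integral for every $c\geqslant 0$.
\item For a fixed $t\geqslant 6$ and $e=\lfloor t/2\rfloor$, the functions $g_c$ $(0\leqslant c<t)$ and $h_{\mu}$ $(1\leqslant\mu<e)$ are quasi-integral.
\end{enumerate}
\end{assump}

\begin{prop}\label{on a curve}
Under Assumption \ref{sequence}, there is a non-zero $F\in\mathbb{Q}[X,Z]$ such that $F(\kappa_n,u_n)=0$ for all large $n$.
\end{prop}

\begin{proof}
Give $X^iZ^j$ the weight $i+\gamma j$.
In each case we define a polynomial $\Delta$ and an ideal $\mathfrak{a}$ of $\mathbb{Q}[X,Z]$ such that $F/\Delta^N$ is quasi-integral for every $F\in\mathfrak{a}^N$.
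We then find numbers $\omega,\sigma$ with
\begin{equation}\label{requirements}
	\Delta(\kappa_n,u_n)=\kappa_n^{\omega+o(1)}, \qquad \dim\mathbb{Q}[X,Z]/\mathfrak{a}^N=\frac{\sigma N^2}{2}+O(N), \qquad \omega^2>\gamma\sigma.
\end{equation}
This suffices.
Indeed, there are at least $\omega^2N^2/(2\gamma)$ monomials of weight less than $N\omega$.
For a suitable $N$, some non-zero linear combination $F$ of them therefore lies in $\mathfrak{a}^N$.
The values of $F/\Delta^N$ at $(\kappa_n,u_n)$ tend to zero and have bounded denominators, so they are eventually zero.

The codimension of $\mathfrak{a}^N$ is a sum of local contributions from the finitely many zeros of $\mathfrak{a}$.
A point at which $\mathfrak{a}$ is locally the $p^{\mathrm{th}}$ power of the maximal ideal contributes $\binom{pN+1}{2}$, and thus adds $p^2$ to $\sigma$.

In case (A), choose $s$ with $H:=\sum_{c=0}^{s-1}1/(c+1)>\gamma$, put $p_c=s!/(c+1)$, and let
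\begin{equation*}
	\Delta=\prod_{c=0}^{s-1}(X+c)^{p_c}, \qquad \mathfrak{a}=\prod_{c=0}^{s-1}\bigl\langle X+c,\,[Z]_{c+1}\bigr\rangle^{p_c}.
\end{equation*}
Then $\omega=s!H$ and $\sigma=\sum_c(c+1)p_c^2=(s!)^2H$, so \eqref{requirements} holds.

In case (B), put $r=e-1\geqslant 2$, and let
\begin{gather*}
	\Delta=X^{2r}(X+1)^r\prod_{\mu=1}^r(Z-\mu), \\
	\mathfrak{a}=\langle X,Z\rangle^{2r}\,\bigl\langle X+1,\,Z(Z-1)\bigr\rangle^{r}\prod_{\mu=1}^r\bigl\langle Z-\mu,\,\Psi_{\mu}(X)\bigr\rangle.
\end{gather*}
Here $\omega=(3+\gamma)r$.
The points $(0,0)$, $(-1,0)$, and $(-1,1)$ add $4r^2$, $r^2$, and $(r+1)^2$ to $\sigma$, respectively; note that $-1$ is a simple zero of $\Psi_1$.
Every other zero of $\mathfrak{a}$ has the form $(-c,\mu)$ with $\Psi_{\mu}(-c)=0$ and $c\ne 0,1$.
It adds $1$ to $\sigma$ if $-c$ is a simple zero of $\Psi_{\mu}$.
It adds $2$ if $-c$ is the double zero, because $\langle Z-\mu,(X+c)^2\rangle^N$ has codimension $N(N+1)$.
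Since $t\leqslant 2r+3$ and $r\geqslant 2$, we obtain
\begin{equation*}
	\sigma=5r^2+(r+1)^2+(t+2)r-1\leqslant 8r^2+7r<12r^2\leqslant\frac{(3+\gamma)^2r^2}{\gamma}.
\end{equation*}
So \eqref{requirements} holds in this case too.
\end{proof}

After passing to a subsequence, all the $(\kappa_n,u_n)$ are zeros of a single irreducible $f\in\mathbb{Q}[X,Z]$.
Having infinitely many rational zeros, $f$ is absolutely irreducible.
Let $\mathscr{C}$ be the smooth projective model over $\mathbb{Q}$ of the curve $f=0$, and let $x,z\in\mathbb{Q}(\mathscr{C})$ be the two coordinate functions.
Neither of them is constant.
All but finitely many of our points are non-singular, and so come from points $P_n\in\mathscr{C}(\mathbb{Q})$.
Passing to a subsequence once more, we may assume that the $P_n$ converge to a point $P_{\infty}$ of the compact space $\mathscr{C}(\mathbb{R})$.
This point is a pole of $x$, and hence is algebraic.
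Let $\Pi$ be the set of its conjugates over $\mathbb{Q}$.
We define quasi-integral elements of $\mathbb{Q}(\mathscr{C})$ by their values at the $P_n$.

\begin{lem}\label{poles}
With this notation, the following hold:
\begin{enumerate}[(i)]
\item The poles of every quasi-integral $g\in\mathbb{Q}(\mathscr{C})$ lie in $\Pi$.
\item $|\Pi|\leqslant 2$, and all points of $\Pi$ are real.
\item $\ord_Pz=\gamma\ord_Px$ for all $P\in\Pi$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) This is Runge's argument; cf.~\cite{Bombieri1983AJM}.
Suppose that $g$ has a pole $P\notin\Pi$.
By the Riemann--Roch theorem, there is a non-constant $g'\in\mathbb{Q}(\mathscr{C})$ whose poles are all conjugate to $P$.
Each of them is a pole of $g$, so $g'$ is integral over $\mathbb{Q}[g]$, and is therefore quasi-integral.
But $g'$ is regular at $P_{\infty}$, so the sequence $g'(P_n)$ converges.
It is then eventually constant, which is impossible as the $P_n$ are distinct.

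(ii) By Siegel's theorem \cite[Section 7.3]{BG2006B}, a non-constant function on $\mathscr{C}$ which takes integer values at infinitely many rational points has at most two distinct poles.
Applying this to $x$ gives $|\Pi|\leqslant 2$.
The field of definition of $P_{\infty}$ is thus $\mathbb{Q}$ or a real quadratic field.

(iii) For $P=P_{\infty}$ this follows from the definition of $\gamma$, and for the rest of $\Pi$ it follows by conjugation.
\end{proof}

Let $a$ be the degree of $x$.
By Lemma \ref{poles}, the degree of $z$ is $\gamma a$, and $z$ is integral over $\mathbb{Q}[x]$.
We normalize $f$ so that $f(x,Z)$ is the characteristic polynomial of $z$ over $\mathbb{Q}(x)$.
Then
\begin{equation}\label{shape of f}
	f=Z^a+\sum_{i=1}^af_i(X)Z^{a-i}, \qquad \deg f_i\leqslant\gamma i, \qquad \deg f_a=\gamma a.
\end{equation}
Let $L$ be the leading coefficient of $f_a$.
For integers $c$ and $\mu$, we have
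\begin{align}
	f(-c,Z)&=\prod_{x(P)=-c}(Z-z(P))^{\ord_P(x+c)}, \label{vertical} \\
	f(X,\mu)&=L\prod_{z(P)=\mu}(X-x(P))^{\ord_P(z-\mu)}, \label{horizontal}
\end{align}
where $P$ runs over complex points of $\mathscr{C}$.
The second formula holds because $f(x,\mu)$ is the norm of $\mu-z$.
Finally, Lemma \ref{poles}\,(i) shows that, whenever $g_c$ is quasi-integral,
\begin{equation}\label{fibers}
	x(P)=-c \quad \Longrightarrow \quad z(P)\in\{0,1,\dots,c\}.
\end{equation}

\section{A finiteness theorem for block-schematic Steiner systems}\label{sec: finiteness}

We can now state the main result.

\begin{thm}\label{main theorem}
Up to isomorphism, the following hold:
\begin{enumerate}[(i)]
\item There are only finitely many non-trivial block-schematic Steiner systems $S(t,k,v)$ with $t\geqslant 6$.
In particular, there is an absolute constant $t_0$ such that none exists with $t\geqslant t_0$.
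\item For each fixed $t\geqslant 6$, there are only finitely many non-trivial Steiner systems $S(t,k,v)$ for which the matrices $A_i$ commute.
\end{enumerate}
\end{thm}

The last step of the proof uses the next proposition, which is proved in the appendix.

\begin{prop}\label{no multiplicities}
Let $t\geqslant 6$ and $a\geqslant 1$ be integers, let $e=\lfloor t/2\rfloor$, and let $L$ be a non-zero rational number.
There are no non-negative integers $m_{\mu}(c)$ and $n_{\nu}(c)$, indexed by integers $1\leqslant\mu<e$, $\nu\geqslant 0$, and $c$, with the following properties:
\begin{enumerate}[({M}1)]
\item\label{M1} $m_{\mu}(c)=0$ unless $c=-1$ or $\mu\leqslant c\leqslant t-1+\mu$.
\item\label{M2} $\sum_{\nu}n_{\nu}(c)\leqslant a$ and $m_{\mu}(c)\leqslant 2n_{\mu}(c)$.
If $c\ne t-2-\mu$, then $m_{\mu}(c)\leqslant n_{\mu}(c)$.
\item\label{M3} For $0\leqslant i<\mu<e$, we have $\sum_{\nu=0}^in_{\nu}(i)=a$ and
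\begin{equation*}
	|L|\prod_{c\ne i}|c-i|^{m_{\mu}(c)}=\prod_{\nu=0}^i(\mu-\nu)^{n_{\nu}(i)}.
\end{equation*}
\item\label{M4} For every polynomial $\varphi$ of degree at most two, $\sum_cm_{\mu}(c)\varphi(c)$ is independent of $\mu$.
Moreover, $\sum_cm_{\mu}(c)>a$.
\end{enumerate}
\end{prop}

\begin{assump}\label{contradiction}
For the rest of the proof, we suppose that (i) or (ii) of Theorem \ref{main theorem} is false.
\end{assump}

\begin{claim}\label{claim 1}
There is a sequence which satisfies Assumption \ref{sequence}.
\end{claim}

\begin{proof}
Only finitely many systems share a triple $(t,\kappa,u)$, so infinitely many triples occur.
If (i) fails, they satisfy $t<u\leqslant 32\kappa^5$ by Theorem \ref{polynomial bound}.
If (ii) fails, then $t$ is fixed, and $u\leqslant 1+\Psi_1(\kappa)$ by Theorem \ref{divisibility theorem}, since $\Psi_1(\kappa)>0$ for $\kappa\geqslant 2$.
In both cases each value of $\kappa$ occurs finitely often, and $\log u/\log\kappa$ is bounded.
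Also $u\geqslant\kappa^2$ by Lemma \ref{basic}\,(ii).

We may thus select a sequence along which $\kappa$ increases strictly, $\log u/\log\kappa$ converges, and $t$ either tends to infinity or is constant.
By Lemma \ref{basic}\,(i), $g_c(\kappa,u)$ is an integer whenever $c<t$.
This gives (A) if $t$ tends to infinity.
Together with Theorem \ref{divisibility theorem}\,(ii), it gives (B) if $t$ is constant.
\end{proof}

We use the notation of Section \ref{sec: Runge} for this sequence.

\begin{claim}\label{claim 2}
Case \textup{(A)} does not occur.
\end{claim}

\begin{proof}
In case (A), \eqref{vertical} and \eqref{fibers} give $|f_a(-c)|=|f(-c,0)|\leqslant c^a$ for every positive integer $c$.
This is impossible, since $f_a$ has degree $\gamma a>a$.
\end{proof}

From now on we are in case (B), with $t\geqslant 6$ fixed.

\begin{claim}\label{claim 3}
We have $\gamma>2$.
\end{claim}

\begin{proof}
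Suppose that $\gamma=2$.
The function $y=z/x$ is the restriction of $g_0$, so its poles lie in $\Pi$, where they have the same order as those of $x$.
Hence the trace of $y^2+y$ from $\mathbb{Q}(\mathscr{C})$ to $\mathbb{Q}(x)$ is a polynomial $T(x)$ of degree at most two.
The coefficient of $x^2$ in it is
\begin{equation*}
	\frac{a}{|\Pi|}\sum_{P\in\Pi}\Bigl(\frac{z}{x^2}(P)\Bigr)^2.
\end{equation*}
This is at least $a/2$, by Lemma \ref{poles}\,(ii) and because $(z/x^2)(P_{\infty})=\lim u_n/\kappa_n^2\geqslant 1$.
Therefore
\begin{equation*}
	T(-1)-2T(-2)+T(-3)\geqslant a.
\end{equation*}
On the other hand, for $c=1,2,3$, it follows from \eqref{fibers} that $y(P)\in[-1,0]$ whenever $x(P)=-c$.
So $T(-c)$ is a sum of $a$ numbers in $[-1/4,0]$.
The left-hand side above is then at most $a/2$, a contradiction.
\end{proof}

For integers $c$ and $\mu\geqslant 0$, define
\begin{equation*}
	m_{\mu}(c)=\sum_P\ord_P(z-\mu), \qquad n_{\mu}(c)=\sum_P\ord_P(x+c),
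\end{equation*}
where both sums run over the points $P$ of $\mathscr{C}$ with $x(P)=-c$ and $z(P)=\mu$.

\begin{claim}\label{claim 4}
These numbers satisfy \textup{(M\ref{M1})--(M\ref{M4})}.
\end{claim}

\begin{proof}
Let $1\leqslant\mu<e$.
By Lemma \ref{poles}\,(i) applied to $h_{\mu}$, at every zero $P$ of $z-\mu$ we have
\begin{equation*}
	\ord_P(z-\mu)\leqslant\ord_P\Psi_{\mu}(x).
\end{equation*}
In view of \eqref{Psi}, and since $x$ has degree $a$, this gives (M\ref{M1}) and (M\ref{M2}).
It also turns \eqref{horizontal} into
\begin{equation*}
	f(X,\mu)=L\prod_c(X+c)^{m_{\mu}(c)}.
\end{equation*}
For $0\leqslant i<\mu$, \eqref{vertical} and \eqref{fibers} give
\begin{equation*}
	f(-i,Z)=\prod_{\nu=0}^i(Z-\nu)^{n_{\nu}(i)}.
\end{equation*}
This polynomial has degree $a$, and computing $|f(-i,\mu)|$ from the two formulas proves (M\ref{M3}).

By \eqref{shape of f} and Claim \ref{claim 3}, the degree of $f(X,\mu)-f_a(X)$ is at most $\gamma a-\gamma<\gamma a-2$.
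So the three highest coefficients of $f(X,\mu)$ do not depend on $\mu$.
The same is then true of the number of its zeros, their sum, and the sum of their squares.
The number of zeros is $\gamma a>a$, and (M\ref{M4}) follows.
\end{proof}

Claim \ref{claim 4} contradicts Proposition \ref{no multiplicities}.
This finishes the proof of Theorem \ref{main theorem}.

\begin{rem}
The hypothesis $t\geqslant 6$ ensures that Theorem \ref{divisibility theorem}\,(ii) applies to both $u-1$ and $u-2$.
For $t=4,5$ it applies only to $u-1$, and neither the count in Proposition \ref{on a curve} nor the comparison in (M\ref{M4}) is then sufficient.
We do not know whether the Witt designs are the only block-schematic examples for these two values of $t$.
\end{rem}

\appendix

\section*{Appendix. Proof of Proposition \ref{no multiplicities}}

Suppose that (M\ref{M1})--(M\ref{M4}) hold.
Write $w=n_1(1)$, so that $0\leqslant w\leqslant a$.
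For $i=0$ and for $i=1$ (with $\mu\geqslant 2$), (M\ref{M3}) reads
\begin{equation}\label{first two}
	|L|\prod_{c\ne 0}|c|^{m_{\mu}(c)}=\mu^a, \qquad |L|\prod_{c\ne 1}|c-1|^{m_{\mu}(c)}=\mu^{a-w}(\mu-1)^w.
\end{equation}
Let $v_p$ denote the $p$-adic valuation.
The right-hand side in (M\ref{M3}) has no prime factor larger than $\mu$.
Hence, for every prime $p>\mu$,
\begin{equation}\label{large primes}
	\sum_{c\ne i}m_{\mu}(c)\,v_p(c-i)=-v_p(L) \qquad (0\leqslant i<\mu).
\end{equation}
The index $c=-1$ does not contribute to this sum, as $i+1\leqslant\mu$.

We first observe that, for even $\mu$ with $4\leqslant\mu<e$,
\begin{equation}\label{nontrivial support}
	m_{\mu}(c)>0 \quad \text{for some} \ c>\mu.
\end{equation}
Otherwise, the quotient of the two equations in \eqref{first two} would be
\begin{equation*}
	2^{m_{\mu}(-1)}\Bigl(\frac{\mu-1}{\mu}\Bigr)^{m_{\mu}(\mu)}=\Bigl(\frac{\mu-1}{\mu}\Bigr)^{w}.
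\end{equation*}
An odd prime factor of $\mu-1$ shows that $m_{\mu}(\mu)=w$, and then $m_{\mu}(-1)=0$.
So $\sum_cm_{\mu}(c)=w\leqslant a$, contrary to (M\ref{M4}).

\subsection*{Case 1: $t\geqslant 14$}

Let $\ell\geqslant 7$ be the largest prime not exceeding $e$, and take $\mu=\ell-1$.
Let $c^*$ be the largest index with $m_{\mu}(c^*)>0$.
By \eqref{nontrivial support}, $c^*\geqslant\ell$.
Let $p\geqslant\ell$ be the largest prime not exceeding $c^*$, and put $i=c^*-p$.

We check that $i\leqslant\ell-3$.
If $\ell'$ is the prime following $\ell$, then $t\leqslant 2\ell'-1$, so that $c^*\leqslant 2\ell'+\ell-3$ by (M\ref{M1}).
For $\ell=7$ this gives $c^*\leqslant 26$, and hence $i\leqslant 3$.
For $11\leqslant\ell\leqslant 23$ it gives $c^*\leqslant 78$, and hence $i\leqslant 5$.
For $\ell\geqslant 29$, we use Nagura's theorem \cite{Nagura1952PJA} that there is a prime strictly between $N$ and $6N/5$ for every integer $N\geqslant 25$.
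It gives $c^*<17\ell/5$, and then $i<p/5<17\ell/25\leqslant\ell-3$.

Thus $i+1<\mu$, and \eqref{large primes} applies to both $i$ and $i+1$.
For $\mu\leqslant c\leqslant c^*$ we have $1\leqslant c-i-1<c-i\leqslant p$, with $c-i=p$ only for $c=c^*$.
So the two sums are $m_{\mu}(c^*)$ and $0$, respectively.
They must be equal, which is a contradiction.

\subsection*{Case 2: $10\leqslant t\leqslant 13$}

Take $\mu=4$, and abbreviate $\theta_c=m_4(c)$.
This vanishes unless $c=-1$ or $4\leqslant c\leqslant 16$.
By \eqref{large primes} for $p=11$ and $p=13$, the numbers $\theta_{11},\dots,\theta_{16}$ have a common value $h$.
For $p=7$ we obtain
\begin{equation*}
	\theta_7+h=\theta_8+h=\theta_9+h=\theta_{10}.
\end{equation*}
Put $g=\theta_7$.
For $p=5$ we now obtain
\begin{equation*}
	\theta_5+g+2h=\theta_6+2h=g+h.
\end{equation*}
Hence $\theta_5=h=0$ and $\theta_6=\dots=\theta_{10}=g$.
Dividing (M\ref{M3}) for $i=1$ and for $i=2$ by (M\ref{M3}) for $i=0$, we get
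\begin{equation*}
	2^{\theta_{-1}-g}\Bigl(\frac34\Bigr)^{\theta_4}=\Bigl(\frac34\Bigr)^{w}, \qquad 3^{\theta_{-1}}2^{-\theta_4}\Bigl(\frac29\Bigr)^{g}=\Bigl(\frac34\Bigr)^{n_1(2)}\Bigl(\frac12\Bigr)^{n_2(2)}.
\end{equation*}
The first equation gives $\theta_{-1}=g$, and the second gives $\theta_{-1}\geqslant 2g$.
So $g=0$, which contradicts \eqref{nontrivial support}.

\subsection*{Case 3: $t=8,9$}

Put $D_c=m_3(c)-m_2(c)$.
Here $m_2(c)=0$ for $c>10$, and $m_3(c)=0$ for $c>11$.
By \eqref{large primes} for $\mu=3$ and $p=11$, we also have $m_3(11)=0$.
Comparing \eqref{large primes} for $\mu=2$ and $\mu=3$, with $p\in\{5,7\}$ and $i\in\{0,1\}$, we find that
\begin{equation*}
	D_6=D_7=D_8=0, \qquad D_5=-D_{10}.
\end{equation*}
Write $g=D_9$ and $h=D_{10}$.
By \eqref{first two},
\begin{equation*}
	\prod_{c\ne 0}|c|^{D_c}=3^a2^{-a}, \qquad \prod_{c\ne 1}|c-1|^{D_c}=3^{a-w}2^{2w-a}.
\end{equation*}
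The exponents of $3$ and of $2$ in these two equations give
\begin{alignat*}{2}
	D_3&=a-2g, &\qquad D_4&=a-w-2h, \\
	D_2&=-3a+2w+3h, &\qquad D_{-1}&=-2a+2w-g+2h.
\end{alignat*}
We apply (M\ref{M4}) with $\varphi(c)=1$, $c+1$, and $(c+1)(c-2)$, and obtain
\begin{equation*}
	-3a+3w+3h-2g=0, \qquad w+4h+2g=0, \qquad 14a-10w+50h+62g=0.
\end{equation*}
Adding these with the coefficients $74$, $-143$, and $7$ yields $9w=124a$.
This contradicts $w\leqslant a$.

\subsection*{Case 4: $t=6,7$}

Put $\alpha_c=m_1(c)$, $\beta_c=m_2(c)$, and $D_c=\beta_c-\alpha_c$.
Here $\alpha_c=0$ for $c>t$, and $\beta_c=0$ for $c>t+1$.
By \eqref{first two},
\begin{equation*}
	\prod_{c\ne 0}|c|^{\alpha_c}=2^{-a}\prod_{c\ne 0}|c|^{\beta_c}=2^{w-a}\prod_{c\ne 1}|c-1|^{\beta_c}.
\end{equation*}
The exponents of $7,5,3$, and $2$ give
\begin{gather}
	\alpha_7=\beta_7=\beta_8, \qquad \alpha_5=\beta_5=\beta_6, \qquad \alpha_3+\alpha_6=\beta_3+\beta_6=\beta_4+\beta_7, \label{odd primes} \\
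	\alpha_2+2\alpha_4+\alpha_6=\beta_2+2\beta_4+\beta_6+3\beta_8-a=\beta_{-1}+\beta_3+2\beta_5+\beta_7+w-a. \label{prime two}
\end{gather}
Write $g=D_6$ and $h=\beta_8$.
Then
\begin{equation*}
	D_1=-\alpha_1, \quad D_2=a-2D_4-g-3h, \quad D_3=-g, \quad D_5=D_7=0, \quad D_8=h.
\end{equation*}
Condition (M\ref{M4}) with $\varphi(c)=c+1$ becomes $D_4+2\alpha_1=3a$.
Since $\alpha_1\leqslant w\leqslant a$ and $\beta_4\leqslant a$ by (M\ref{M2}), this forces
\begin{equation*}
	\alpha_1=w=\beta_4=a, \qquad \alpha_4=0.
\end{equation*}
Next, (M\ref{M4}) with $\varphi(c)=c^2-1$ and with $\varphi(c)=1$ gives
\begin{equation*}
	g=-\frac a2-\frac{9h}{4}, \qquad D_2=-\frac a2-\frac{3h}{4}, \qquad D_{-1}=\frac a2-\frac h4.
\end{equation*}
By \eqref{odd primes}, we have $\beta_3+2\beta_5+\beta_7=a+2h+\beta_6$.
So \eqref{prime two} and $\beta_{-1}\geqslant D_{-1}$ yield
\begin{equation}\label{alpha two}
	\alpha_2=\beta_{-1}+a+2h+g\geqslant a-\frac h2.
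\end{equation}

If $t=6$, then $h=\alpha_7=0$, so that $\alpha_2\geqslant a$ and $\beta_2=\alpha_2-a/2>0$.
By (M\ref{M2}) we get $n_1(2)\geqslant a$ and $n_2(2)>0$, whereas $n_1(2)+n_2(2)\leqslant a$.
This is a contradiction.

If $t=7$, then (M\ref{M2}) gives $\alpha_2+\beta_2\leqslant a$ and $\alpha_6\leqslant a$.
By \eqref{alpha two}, we have $\alpha_2+\beta_2=2\alpha_2+D_2\geqslant 3a/2-7h/4$, so $h\geqslant 2a/7$.
But $\alpha_6\geqslant -g=a/2+9h/4$, so $h\leqslant 2a/9$.
This last contradiction proves Proposition \ref{no multiplicities}.

\end{document}
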